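\documentclass[11pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\FBOX}{\hspace*{\fill}$\rule{0.17cm}{0.17cm}$}
\newcommand{\Proof}{\noindent {\bf Proof. }}
\newcommand{\Est}{E_{\rm st}}
\newcommand{\OUT}{{\rm OUT}}

\newtheorem{THM}{THEOREM}[section]
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{CLAIM}[THM]{Claim}
\newtheorem{REMARK}[THM]{Remark}

\begin{document}

\title{A short proof for cheapest packings of stable matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fleiner, Frank, and Kir\'aly proved that $\ell$ disjoint stable matchings of minimum total cost in a bipartite graph can be computed in strongly polynomial time by network flows. We give a short proof of this theorem. By gluing the edges together along the preference lists, we obtain a digraph whose arcs are the edges themselves, and in which the stable matchings are certain cuts. One counting argument justifies the construction, and neither the lattice of stable matchings nor ring-families or rotations are needed. The packing problem then becomes the dual of a single min-cost flow problem of linear size.
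\end{abstract}

\noindent {\bf Keywords}: \ stable matchings, packing, potentials, network flows, polynomial algorithms

\section{Introduction}

Let $G=(U,W;E)$ be a bipartite graph, parallel edges being allowed, in which each node strictly ranks its incident edges. The nodes in $U$ are called boys and those in $W$ girls. A matching $M$ {\bf dominates} an edge $e$ {\bf at} its end-node $v$ if $M$ has an edge at $v$ which $v$ ranks better than $e$. The matching is {\bf stable} if it dominates each edge of $E-M$ at one or both end-nodes. By Gale and Shapley \cite{GS}, a stable matching exists, and their algorithm finds one in linear time.

The main theorem of Fleiner, Frank, and Kir\'aly \cite[Theorem 7.1]{FFK} states that a min-cost flow algorithm can find $\ell$ disjoint stable matchings of minimum total cost in strongly polynomial time. It covers both the cheapest stable matching problem \cite{ILG,GI} and the unweighted packing problem of Ganesh et al.\ \cite{GPNP}. Three approaches to problems of this kind are available.

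The first is that of \cite{FFK}. After a reduction to perfect matchings, one computes, for each edge lying in a stable matching, the girl-best stable matching containing it. These matchings define a digraph, possibly with quadratically many arcs. The lattice operations show that the stable matchings correspond to the members of a ring-family on its nodes. Finally, a min-max theorem on disjoint $st$-cuts is proved and applied.

The second approach uses the rotation poset of Irving and Leather \cite{IL,GI}. From this poset, Mai and Vazirani \cite{MV} obtained an acyclic digraph whose directed $st$-cuts correspond to the stable matchings. Iwamasa, Matsuda, Morihira, and Sumita \cite{IMMS} find diverse families of stable matchings by encoding several ideals of a poset as one integer potential, which is optimized by a min-cost flow. Their argument can be adapted to the present problem once a suitable poset representation has been established.

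The third approach is polyhedral. Barbato and Lancini \cite{BL} proved, again from the theory of rotations, that the stable matching polytope is box-TDI. Together with the rounding method of Teo and Sethuraman \cite{TS}, this leads to a solution by linear programming.

The proof below needs none of this structure theory. Its only outside tools are the Gale--Shapley algorithm and the min-cost flow subroutine named in the theorem. The simplification lies in Section \ref{digraph}, where a digraph with arc-set $E$ is defined by two symmetric gluing rules and its cuts are analyzed directly from the definition of stability. The rules are a combinatorial form of an idea of Teo and Sethuraman, who lay out the lists of the boys and of the girls along an interval in opposite directions. Viewing stable matchings as cuts and tensions is taken from \cite{MV,FFK}. The passage between families of cuts and potentials in Section \ref{packing} is also known, see Wagner \cite{Wagner} and \cite{IMMS}.

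The proof of the main theorem is complete at the end of Section \ref{packing}. It does not use the min-max theorem on disjoint cuts \cite[Theorem 6.1]{FFK}. As that result has its own interest, we add a brief derivation of it in Section \ref{cuts}.

\subsection{Notions and notation}

Throughout, $\ell$ is a positive integer. We write $\widetilde h(X):=\sum_{e\in X}h(e)$ and $r^+:=\max\{r,0\}$. In a digraph with specified nodes $s$ and $t$, an {\bf $s\overline t$-set} is a set $Z$ of nodes with $s\in Z$ and $t\notin Z$. The set of arcs leaving $Z$ is $\OUT(Z)$. For a function $x$ on the arcs, $\delta_x(Z)$ and $\varrho_x(Z)$ are its sums over the arcs leaving and entering $Z$, respectively. Walks, paths, and circuits are directed. A {\bf potential} is an integer-valued function $\pi$ on the nodes, and $\Delta_\pi(a):=\pi(v)-\pi(u)$ for an arc $a=uv$.

We use min-cost flows in the following textbook form, see \cite{Tardos,Orlin} or \cite[Chapter 12]{Schrijver}.

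\begin{THM}[min-cost flows] \label{flow}
Let $H=(V,B)$ be a digraph with integer costs $k$ and non-negative rational or infinite capacities $b$ on the arcs, and with rational demands $d$ on the nodes. Call $x$ feasible if $0\leq x\leq b$ and $\varrho_x(v)-\delta_x(v)=d(v)$ for all $v\in V$. Suppose that a feasible $x$ exists and that no circuit of infinite-capacity arcs has negative cost. Then one can compute in strongly polynomial time a feasible $x$ and a potential $\pi$ such that, for every arc $a$,
\[
{\bf (F1)}\ \ x(a)>0\ \Rightarrow\ \Delta_\pi(a)\geq k(a),
\qquad
{\bf (F2)}\ \ x(a)<b(a)\ \Rightarrow\ \Delta_\pi(a)\leq k(a).
\]
If the demands and the finite capacities are integers, then $x$ is integer-valued. \FBOX
\end{THM}

\subsection{Stable matchings}

An edge is {\bf stable} if some stable matching contains it, and {\bf unstable} otherwise. The set of stable edges is $\Est$. The next lemma is classical \cite{Knuth,GSo,GI}, and it is the one structural fact we need.

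\begin{LEMMA} \label{count}
All stable matchings cover the same nodes. If $M$ is a stable matching and $f$ is a stable edge, then exactly one of the following holds: $f\in M$; \ $M$ dominates $f$ at its boy; \ $M$ dominates $f$ at its girl.
\end{LEMMA}

\Proof Let $K$ be the symmetric difference of two stable matchings $M$ and $N$, and let $n_i$ be the number of nodes incident to exactly $i$ edges of $K$. Then $|K|=n_2+n_1/2$. Let each node incident to two edges of $K$ mark the worse one. An edge of $K$ is marked by $v$ precisely if the matching not containing it dominates it at $v$. By stability, the $n_2$ marks reach all the $n_2+n_1/2$ edges of $K$. Hence $n_1=0$, which is the first statement, and each edge of $K$ is marked exactly once. Choosing $N$ to contain $f$ gives the second statement for $f\notin M$. If $f\in M$, then $M$ dominates $f$ at neither end-node. \FBOX

\medskip

The stable edges can be found by a familiar test (compare \cite[Claim 1.3]{FFK}).

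\begin{CLAIM} \label{edges}
The set $\Est$ can be computed by $|E|$ runs of the Gale--Shapley algorithm.
\end{CLAIM}

\Proof For $e=uw$, obtain $G_e$ by deleting $e$ and the edges worse than $e$ at $u$ or at $w$. If a matching $N$ covers neither $u$ nor $w$, then $N+e$ is stable in $G$ if and only if $N$ is stable in $G_e$. Thus $e$ is stable if and only if some stable matching of $G_e$ covers neither $u$ nor $w$. By Lemma \ref{count} applied to $G_e$, it suffices to inspect any one stable matching of $G_e$. \FBOX

\section{Turning the edges of $G$ into the arcs of a digraph} \label{digraph}

Take two nodes $s,t$ and, for each edge $e\in E$, a separate arc with tail $e^-$ and head $e^+$. This arc is also called $e$. For every $e\in E$, stable or not, make the following two identifications.

\begin{itemize}
\item[{\bf (U)}] Among the stable edges which are better than $e$ at its boy, let $f$ be the worst. Identify $e^-$ with $f^+$. If there is no such edge, identify $e^-$ with $s$.
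\item[{\bf (W)}] Among the stable edges which are better than $e$ at its girl, let $f$ be the worst. Identify $e^+$ with $f^-$. If there is no such edge, identify $e^+$ with $t$.
\end{itemize}

Let $D=(V,E)$ be the resulting digraph, which may have loops and parallel arcs. By (U), the stable edges at a boy, from best to worst, form a walk starting at $s$. By (W), the stable edges at a girl, from worst to best, form a walk ending at $t$. Moreover, for every edge $e$,
\begin{equation} \label{walks}
\begin{array}{l}
\hbox{the stable edges better than $e$ at its boy form a walk from $s$ to $e^-$,}\\
\hbox{the stable edges better than $e$ at its girl form a walk from $e^+$ to $t$,}
\end{array}
\end{equation}
where a walk may have no arcs.

\subsection{Stable matchings as cuts of $D$}

Call an $s\overline t$-set $Z\subset V$ a {\bf stable shore} if no stable arc enters $Z$ and no unstable arc leaves $Z$.

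\begin{LEMMA} \label{shore}
The stable matchings of $G$ are exactly the sets $\OUT(Z)$ where $Z$ is a stable shore.
\end{LEMMA}

\Proof Let $Z$ be a stable shore and $M:=\OUT(Z)\subseteq\Est$. The stable edges at any node of $G$ form a walk which never enters $Z$, and so leaves $Z$ at most once. Hence $M$ is a matching. If $e\notin M$, then $e^-\notin Z$ or $e^+\in Z$. Accordingly, the first or the second walk in (\ref{walks}) has an arc leaving $Z$, and therefore $M$ dominates $e$.

Conversely, let $M$ be a stable matching. Define $Z$ by $s\in Z$, $t\notin Z$, and
\[
e^-\notin Z \iff \hbox{$M$ dominates $e$ at its boy},
\qquad
e^+\in Z \iff \hbox{$M$ dominates $e$ at its girl}.
\]
We check that this respects the identifications. For $e$ and $f$ as in (U), first $M\subseteq\Est$ and then Lemma \ref{count} give
\[
e^-\notin Z \iff \hbox{$f\in M$ or $M$ dominates $f$ at its boy} \iff f^+\notin Z.
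\]
In the same way, for $e$ and $f$ as in (W),
\[
e^+\in Z \iff \hbox{$f\in M$ or $M$ dominates $f$ at its girl} \iff f^-\in Z.
\]
If there is no $f$ in (U), then $M$ cannot dominate $e$ at its boy, so $e^-$ is in $Z$, as is $s$. If there is no $f$ in (W), then similarly $e^+$ is outside $Z$, as is $t$. Thus $Z$ is a well-defined subset of $V$ (and in particular $s\neq t$).

An arc leaves $Z$ precisely if $M$ dominates it at neither end-node, that is, if it belongs to $M$. So $\OUT(Z)=M\subseteq\Est$. An arc enters $Z$ precisely if $M$ dominates it at both end-nodes, and such an arc is unstable by Lemma \ref{count}. Hence $Z$ is a stable shore. \FBOX

\medskip

For example, let $e_1,e_2$ join $u$ to $w$, let $e_3,e_4$ join $u'$ to $w'$, and let $f=uw'$. Let the lists, from best to worst, be $u:(e_1,f,e_2)$, \ $u':(e_3,e_4)$, \ $w:(e_2,e_1)$, \ $w':(e_4,f,e_3)$. Only $f$ is unstable, and $D$ has four nodes $s,p,q,t$ with arcs $e_1=sp$, $e_2=pt$, $e_3=sq$, $e_4=qt$, $f=pq$. Three of the four $s\overline t$-sets give the three stable matchings. The fourth, $\{s,p\}$, is left by $f$, and indeed the matching $\{e_2,e_3\}$ does not dominate $f$.

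\section{Cheapest packing of stable matchings} \label{packing}

\begin{THM}[Fleiner, Frank, and Kir\'aly] \label{main}
Let $c$ be a rational cost-function on the edges of $G$, and suppose that $G$ has $\ell$ disjoint stable matchings. Then $\ell$ disjoint stable matchings with minimum total cost can be found in strongly polynomial time, using one min-cost flow computation.
\end{THM}

\Proof Compute $\Est$ by Claim \ref{edges} and construct $D$. Consider the problem of minimizing
$C(\pi):=\sum_{e\in\Est}c(e)\Delta_\pi(e)$ over the potentials $\pi$ on $V$ satisfying
\begin{equation} \label{system}
\pi(s)=0,\quad \pi(t)=\ell,\quad
0\leq\Delta_\pi(e)\leq 1\ \ (e\in\Est),\quad
\Delta_\pi(e)\leq 0\ \ (e\in E-\Est).
\end{equation}
We first show that this is the packing problem itself.

Given $\ell$ disjoint stable matchings, take stable shores $Z_1,\dots,Z_\ell$ for them by Lemma \ref{shore}, and let $\pi(v):=|\{i: v\notin Z_i\}|$. Then $\Delta_\pi(e)$ is the number of shores which $e$ leaves minus the number which it enters. This is at most $0$ for an unstable edge. For a stable edge it is the number of our matchings containing $e$. So $\pi$ satisfies (\ref{system}), and $C(\pi)$ is the total cost of the matchings.

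Conversely, let $\pi$ satisfy (\ref{system}). For $i=1,\dots,\ell$, the set $\{v:\pi(v)<i\}$ is a stable shore, and hence
\begin{equation} \label{output}
M_i:=\{e\in E:\ \pi(e^-)<i\leq\pi(e^+)\}
\end{equation}
is a stable matching by Lemma \ref{shore}. As $\pi$ does not decrease along stable arcs, (\ref{walks}) gives $0\leq\pi(e^-)\leq\pi(e^+)\leq\ell$ for $e\in\Est$. Thus a stable edge $e$ lies in exactly $\Delta_\pi(e)\leq1$ of the $M_i$. These matchings are therefore disjoint, with total cost $C(\pi)$.

It remains to minimize $C$, and this is the dual of a min-cost flow problem. In detail, let $H$ consist of the stable arcs of $D$ with cost $1$, their reverses with cost $0$, the unstable arcs with cost $0$, a new arc $st$ with cost $\ell$, and a new arc $ts$ with cost $-\ell$. Denote these costs by $k$, and let all capacities be infinite. When $\pi(s)=0$, system (\ref{system}) says exactly that $\Delta_\pi\leq k$ on $H$. Since the system has a solution, $H$ has no negative circuit.

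For each stable arc $e$, let $x_0$ be $(-c(e))^+$ on $e$ and $c(e)^+$ on its reverse, and let $x_0$ be zero elsewhere. Apply Theorem \ref{flow} with demands $d(v):=\varrho_{x_0}(v)-\delta_{x_0}(v)$, for which $x_0$ is feasible. We obtain $x$ and $\pi$, and we shift $\pi$ so that $\pi(s)=0$. By (F2), $\pi$ satisfies (\ref{system}). For every solution $\pi'$ of (\ref{system}),
\[
-C(\pi')=\sum_a x_0(a)\Delta_{\pi'}(a)=\sum_v d(v)\pi'(v)
=\sum_a x(a)\Delta_{\pi'}(a)\leq\sum_a x(a)k(a),
\]
and (F1) gives equality for $\pi'=\pi$. Hence $\pi$ minimizes $C$, and (\ref{output}) is an optimal packing. If $E\neq\emptyset$, then $\ell\leq|E|$, so all steps are strongly polynomial. \FBOX

\begin{REMARK} {\em
Let $m:=|E|$. The network $H$ has $O(m)$ nodes and at most $2m+2$ arcs, and it is built in $O(m^2)$ time. With Orlin's algorithm \cite{Orlin}, the total running time is $O(m^2\log^2m)$. If $G$ does not have $\ell$ disjoint stable matchings, then (\ref{system}) has no solution, and a negative circuit of $H$ certifies this. $\bullet$}
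\end{REMARK}

\section{Cheapest packing of $st$-cuts of a digraph} \label{cuts}

This section is independent of Sections \ref{digraph} and \ref{packing}. Let now $D=(V,A)$ be any loopless digraph with distinct nodes $s,t$ such that no arc enters $s$ or leaves $t$, and let $g:A\rightarrow{\bf Z}_+\cup\{+\infty\}$. An {\bf $\ell$-cut} with {\bf shores} $Z_1,\dots,Z_\ell$ is a union of pairwise disjoint sets $\OUT(Z_1),\dots,\OUT(Z_\ell)$, where each $Z_i$ is an $s\overline t$-set. An arc or an $\ell$-cut is {\bf finite} if its $g$-value is finite. An {\bf $st$-flow} is a function $z\geq0$ on $A$ with $\varrho_z(v)=\delta_z(v)$ for $v\neq s,t$. It is allowed to exceed $g$, and we put $\omega(z):=\sum_{a\in A}(z(a)-g(a))^+$.

Cheapest $\ell$-cuts were studied by Wagner \cite{Wagner}. The following formulation is \cite[Theorem 6.1]{FFK}. We use the network of that paper with a return arc added. This lets any min-cost flow routine be used, whereas the proof in \cite{FFK} follows the run of the Ford--Fulkerson algorithm.

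\begin{THM} \label{minmax}
A finite $\ell$-cut exists if and only if each $st$-path has at least $\ell$ finite arcs. In this case the following hold.

\smallskip\noindent
{\bf (A)} The minimum of $\widetilde g(L)$ over the $\ell$-cuts $L$ equals the maximum of $\ell\delta_z(s)-\omega(z)$ over the integer-valued $st$-flows $z$. One min-cost flow computation finds both optima in strongly polynomial time.

\smallskip\noindent
{\bf (B)} An $\ell$-cut $L$ with shores $Z_1,\dots,Z_\ell$ is a minimizer if and only if there is an integer-valued $st$-flow $z$ such that {\bf (O1)} $z\leq g$ on $A-L$, \ {\bf (O2)} $z\geq g$ on $L$, and {\bf (O3)} $z=0$ on each arc entering some $Z_i$.

\smallskip\noindent
{\bf (C)} There is a minimizer whose shores form a chain.
\end{THM}

\Proof Let $L$ be a finite $\ell$-cut and $z$ an $st$-flow. Summing $\delta_z(s)=\delta_z(Z_i)-\varrho_z(Z_i)$ over the shores, we get
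\begin{equation} \label{gap}
\widetilde g(L)-\ell\delta_z(s)+\omega(z)
=\sum_{a\in A-L}(z(a)-g(a))^+ +\sum_{a\in L}(g(a)-z(a))^+ +\sum_{i=1}^{\ell}\varrho_z(Z_i).
\end{equation}
The right-hand side is non-negative, and it vanishes exactly when (O1)--(O3) hold. An infinite $\ell$-cut violates (O2) for every $z$. Also, every $st$-path has at least $\ell$ arcs in any $\ell$-cut, so the path condition is necessary. All statements thus follow if, from the path condition, we compute an $\ell$-cut with nested shores and an integer-valued $st$-flow satisfying (O1)--(O3).

Give each $a\in A$ cost $0$ and capacity $g(a)$. Add a parallel copy $a'$ of each arc with cost $1$, and a return arc $ts$ with cost $-\ell$, all with infinite capacity. By the path condition, no circuit of infinite-capacity arcs is negative. Theorem \ref{flow} with $d\equiv0$ gives an integer-valued circulation $x$ and a potential $\pi$, shifted so that $\pi(s)=0$. By (F2), $\pi(t)\geq\ell$ and $\Delta_\pi\leq1$ on $A$. Hence the nested sets $Z_i:=\{v:\pi(v)<i\}$, $i=1,\dots,\ell$, are the shores of an $\ell$-cut $L$. Define the $st$-flow $z$ by $z(a):=x(a)+x(a')$.

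If $a\in L$, then $\Delta_\pi(a)>0$, so $x(a)=g(a)$ by (F2), proving (O2). If $a$ enters some $Z_i$, then $\Delta_\pi(a)<0$, so $z(a)=0$ by (F1), proving (O3). Finally, let $z(a)>g(a)$ for $a=uv$. Then $a'$ lies on a circuit of $x$-positive arcs. By (F1), $\pi$ increases on $a'$ and can decrease along this circuit only on the return arc. So the circuit uses the return arc, and (F1) gives $\pi(t)=\ell$. Therefore $0\leq\pi(u)<\pi(v)\leq\ell$ and $a\in L$, proving (O1). \FBOX

\end{document}
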